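\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Calabi-Yau analogues of modular Jacobians]{Calabi-Yau analogues of
modular Jacobians in every even weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

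\begin{abstract}
Let $f_1,\dots,f_d$ be the cuspidal Hecke eigenforms of level $1$ and any
given weight $k$. We write down a Calabi-Yau variety over $\Q$, of dimension
$d(k-1)$ and with canonical singularities, whose middle cohomology realizes
the tensor product of the Galois representations of the $f_i$. Its number of
points over $\F_p$ is congruent to $1+(-1)^d\prod a_p(f_i)$ for almost all
$p$. We prove the corresponding statement in every even weight $k\ge4$ for
every level $N$ such that $X_0(N)$ or its Fricke quotient has genus $0$.
The main tool is a generalization of Inose's K3 surface from two elliptic
curves to any number.
\end{abstract}

\maketitle

\section{Introduction}
The cusp forms of weight $2$ and level $N$ are accounted for by a variety
with trivial canonical bundle, the Jacobian $J_0(N)$. Its holomorphic volume
form is the determinant of a basis $f_1,\dots,f_d$ of eigenforms, and lies in
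a piece of the middle cohomology with Galois representation
$\rho_{f_1}\otimes\dots\otimes\rho_{f_d}$. Forms of higher weight live on
Kuga-Sato varieties \cite{deligne,scholl}, which in general have positive
Kodaira dimension. Mazur and van Straten asked whether a newform of weight
$k$ with rational coefficients can nevertheless always be realized by a
Calabi-Yau variety of dimension $k-1$ over $\Q$; see \cite{es,pr}. Like
Paranjape and Ramakrishnan \cite{pr}, we allow mild singularities.

\begin{definition}\label{def:cy}
A {\em Calabi-Yau variety} is a normal, geometrically integral projective
variety $J$ with Gorenstein canonical singularities such that
$K_J\cong\O_J$ and $H^i(J,\O_J)=0$ for $0<i<\dim J$.

Let $J$ be defined over $\Q$, with dimension $\nu$ and resolution $\tilde J$.
The Hodge-Tate weight $\nu$, which corresponds to $H^{\nu,0}$, occurs once in
$H^\nu(\tilde J_{\bar\Q},\bar\Q_\ell)$. If $\rho$ is any Galois representation
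in which this weight occurs once, its {\em principal constituent} is the
irreducible constituent that has it. We say that $J$ {\em realizes} $\rho$ if
$\rho$ and $H^\nu(\tilde J_{\bar\Q},\bar\Q_\ell)$ have isomorphic principal
constituents.
\end{definition}

Elkies and Sch\"utt \cite{es} realized all known rational newforms of weight
$3$ by K3 surfaces. There are many examples in weight $4$
\cite{meyer,cs}, and certain forms with complex multiplication are realized
in arbitrarily high weight \cite{ch}. For forms of weight greater than $4$
without complex multiplication, the examples in the literature are isolated.
Ahlgren \cite{ahlgren} and Cynk and Hulek \cite{ch} treat weight $6$ and
level $4$. Paranjape and Ramakrishnan \cite{pr} treat several cases in which
the Kuga-Sato variety is itself birationally Calabi-Yau, the largest weight
being $12$, as well as tensor products of forms that have already been
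realized. Logan \cite{logan}, whose paper is our starting point, finds the
form of weight $6$ and level $8$ in a double cover of $\P^5$, using a
fibration by quotients of products of K3 surfaces.

As the weight grows, rational eigenforms become very scarce. A form with
irrational eigenvalues cannot be realized by itself, because the principal
constituent of a Calabi-Yau variety is unique, while its conjugates would
have an equal claim to that role. The example of $J_0(N)$ suggests the
statement to aim for in all weights: one should realize the tensor product
of all the eigenforms together. We do this when the modular curve has genus
$0$, and we know of no earlier construction that reaches forms of unbounded
weight without complex multiplication.

Let $G$ be a group of Atkin-Lehner involutions of level $N$, possibly
trivial, and let $\epsilon:G\to\{\pm1\}$ be a character. We write
$S_k(N,\epsilon)$ for the $\epsilon$-eigenspace of $G$ in $S_k(\Gamma_0(N))$.

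\begin{theorem}\label{thm:main}
Suppose that $X_0(N)/G$ has genus $0$, that $k\ge4$ is even, and that $\#G$
divides $k-2$. Let $f_1,\dots,f_d$ be a basis of $S_k(N,\epsilon)$ consisting
of eigenforms for the $T_p$ with $p\nmid N$, and assume $d\ge1$. Then there is
a Calabi-Yau variety $J$ over $\Q$ of dimension $d(k-1)$ such that:
\begin{enumerate}
\item $J$ realizes $\rho_{f_1}\otimes\dots\otimes\rho_{f_d}$ for every $\ell$;
\item $\#J(\F_p)\equiv1+(-1)^d\prod_{i=1}^d a_p(f_i)\bmod p$ for all but
finitely many $p$, where $a_p(f_i)$ is the eigenvalue of $T_p$;
\item $J$ has an involution over $\Q$ that negates its volume form.
\end{enumerate}
If $N=1$, the representation in {\rm (1)} is irreducible, so all of it, of
dimension $2^d$, is a constituent of the middle cohomology of $\tilde J$.
\end{theorem}

The divisibility hypothesis is automatic when $\#G\le2$. Taking $G$ to be
generated by the Fricke involution, we see that every newform for
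$\Gamma_0(N)$ of every weight $k\ge4$ is one of the $f_i$ in an instance of
the theorem, provided that
$$N\le21,\quad 23\le N\le27,\quad\text{or}\quad
N\in\{29,31,32,35,36,39,41,47,49,50,59,71\}.$$
For $d=1$ the theorem gives a realization of the kind that Mazur and van
Straten asked for, with the involution requested in \cite{pr}. The first
case of level $1$ with $d>1$ is a Calabi-Yau variety of dimension $46$ for
the two forms of weight $24$, whose coefficients generate
$\Q(\sqrt{144169})$. Equations for level $1$ and all weights are given in
Example~\ref{ex:level-one}. The construction also applies to fibre products
of elliptic surfaces over $\P^1$ that need not be modular
(Corollary~\ref{cor:surfaces}).

We do not claim that $J$ is rigid or has a crepant resolution. Nor do we
split off a single rational newform from a space of dimension $d>1$, so the
original question of Mazur and van Straten is not settled here.

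The idea of the proof is as follows. The Kuga-Sato variety $W$ is fibred over
the $t$-line, and its holomorphic forms are $t^i\omega$ for $0\le i<d$. Their
determinant on $W^d$ vanishes along $t_i=t_j$. If the fibres were points, this
zero would disappear on passing to the symmetric power. It does not, because
exchanging two equal elliptic curves is a nontrivial automorphism of their
product. We therefore replace a product of elliptic curves by a variety that
it dominates, whose equations involve only symmetric functions of their
Weierstrass coefficients (Theorem~\ref{thm:product}). The same device removes
the zeros of cusp forms at elliptic points. The resulting total space is
Gorenstein with trivial canonical bundle by a count of degrees. We never have
to study its singularities: they are canonical because the Petersson integral
of a cusp form converges.

For two elliptic curves our variety is Inose's K3 surface, in the form given
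by Kumar and Kuwata \cite{kk}. Its equation is a geometric version of the
classical product formula for Legendre functions, and the idea of iterating
such a formula and seeking birational symmetries of the result appears in the
work of Kontsevich and Odesskii \cite{ko}. Our matrix factorization was
suggested by Adler's recutting of polygons \cite{adler}, which can be viewed
as a refactorization of matrix polynomials \cite{izosimov}. In weight $2$, a
counterpart of $J$ is the double cover of $\P^g$ branched along $2g+2$
hyperplanes that is attached to a hyperelliptic curve \cite{mt}.

\section{Notation}\label{sec:notation}
Fields have characteristic $0$, except in Section~\ref{subsec:count}. We write
$\cP_m$ for the space of polynomials in $z$ of degree at most $m$ that are even
if $m$ is even and odd if $m$ is odd. Thus $\dim\cP_m=\lfloor m/2\rfloor+1$
for $m\ge-2$.

\begin{definition}\label{def:datum}
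A {\em datum of degree $n$} is a triple $D=(a,b,R)$, where $a,b$ are scalars
and $R\in\cP_{2n}$ is such that $R(1)=a^3$ and the coefficient of $z^{2n}$ is
$b^2$. It is {\em nondegenerate} if $abR(0)\ne0$. Data are multiplied
componentwise, so that degrees add. To {\em rescale} $D$ by $\mu\ne0$ is to
replace it by $(\mu^4a,\mu^6b,\mu^{12}R)$.
\end{definition}

A datum of degree $1$ has the form $D=(a,b,b^2z^2+\Delta)$ with
$\Delta=a^3-b^2$. If $\Delta\neq0$ we attach to it the elliptic curve
$$E(D)=E(a,b):\quad y^2=x^3-27ax+54b$$
with the differential $dx/y$. When several curves $E(D_i)$ are in play, their
differentials are denoted by $\omega_i$. Rescaling $D$ by $\mu$ gives an
isomorphic curve and divides the differential by $\mu$. By factoring $R$, we
see that over an algebraically closed field every nondegenerate datum of
degree $n\ge1$ is a product of $n$ nondegenerate data of degree $1$.

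If $\Xi$ is a volume form and $l_1,\dots,l_m$ is a regular sequence, then
$\Xi/(dl_1\wedge\dots\wedge dl_m)$ denotes the residue form on
$l_1=\dots=l_m=0$; it generates the dualizing sheaf. Signs of volume forms will
never matter. The {\em volume} of a rational form $\omega$ of top degree on a
complex variety is $\int|\omega\wedge\bar\omega|$. On a smooth projective
variety it is finite if and only if $\omega$ is regular.

\section{Inose's K3 surface}\label{sec:inose}
The following statement is essentially in \cite[Section 2.1]{kk}. We include
a proof because we need to follow the differential.

\begin{lemma}\label{lem:inose}
Let $E(a_1,b_1)$ and $E(a_2,b_2)$ be elliptic curves over $K$. There is a
dominant rational map over $K$ from their product to the surface
$$y^2=x^3-27a_1a_2x+27\left(2b_1b_2+v+\frac{\Delta_1\Delta_2}{v}\right)$$
that pulls $(dx/y)\wedge\dlog v$ back to $C\,\omega_1\wedge\omega_2$, where
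$C\in\Q^\times$ is an absolute constant.
\end{lemma}

\begin{proof}
Write the curves as $y_i^2=g_i(x_i)=x_i^3+p_ix_i+q_i$, and put
$\lambda=y_1/y_2$ and $s=\lambda^2$. The product maps dominantly to the plane
cubic $g_1(x_1)=sg_2(x_2)$ over $K(\lambda)$. The classical formulas for the
invariants of a ternary cubic (see \cite{fisher}) give its Jacobian as
$$Y^2=X^3-3s^2p_1p_2X-s^2p_1^3-s^4p_2^3-\tfrac{27}{4}s^2(q_1-sq_2)^2.$$
They also show that an identification of the two curves over the algebraic
closure takes $dX/Y$ to a fixed rational multiple of the residue form
$dx_1/(sg_2'(x_2))$. The map from the cubic to its Jacobian that takes $P$ to
$3P$ minus a line section is defined over $K(\lambda)$, and contributes a
further factor of $3$.

Now substitute $p_i=-27a_i$, $q_i=54b_i$ and set $X=9sx$, $Y=27\lambda^3y$,
$v=\Delta_2s$. This gives the stated equation. Since $s=g_1/g_2$, the pullback
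of $(dx/y)\wedge\dlog v$ is a fixed rational multiple of
$$\frac{\lambda\,dx_1}{sg_2'}\wedge\frac{g_2'\,dx_2}{g_2}
=\frac{dx_1\wedge dx_2}{y_1y_2}.\qedhere$$
\end{proof}

\section{A symmetric substitute for a product of elliptic curves}
\label{sec:product}
Let $n\ge1$, and put $m=\lfloor n/2\rfloor=\dim\cP_{n-2}$ and
$r=\lceil n/2\rceil=\dim\cP_{n-1}$. Let
$\Sigma_n\subset\cP_{n-1}\otimes\cP_{n-1}$ be the cone of tensors $U\otimes V$
of rank at most $1$. It is a Gorenstein variety of dimension $2r-1$
\cite{bv}. Its canonical sheaf is generated by the form $\sigma$ obtained by
contracting $dU\wedge dV$ with the vector field of the action
$T_u(U,V)=(uU,u^{-1}V)$ of $\Gm$. Here $dU$ is the exterior product of the
differentials of the coefficients of $U$. The form $\sigma$ is homogeneous of
degree $r$ in the coordinates of $U\otimes V$, and the polynomial $UV$ depends
linearly on these coordinates.

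\begin{definition}\label{def:x}
Let $D=(a,b,R)$ be a datum of degree $n$. Take variables $A_0,B\in\cP_{n-2}$
and $U\otimes V\in\Sigma_n$, and put $A=bz^n+A_0$. Let $Z(D)$ be the scheme
defined by the polynomial identity
\begin{equation}\label{eq:z}
A^2+(z^2-1)B^2+UV=R.
\end{equation}
Let $X(D)$ be obtained from $Z(D)$ by adjoining variables $x,y$ subject to
\begin{equation}\label{eq:x}
y^2=x^3-27ax+54A(1).
\end{equation}
\end{definition}

The difference of the two sides of (\ref{eq:z}) lies in $\cP_{2n-2}$, so it
amounts to $n$ equations. Let $\Omega^Z_D$ be the residue of
$dA_0\wedge dB\wedge\sigma$ with respect to them, and let
$\Omega_D=(dx/y)\wedge\Omega^Z_D$. For $n=1$ we recover $E(D)$, and for $n=2$
the surface of Lemma~\ref{lem:inose}, with $v=A(0)+B(0)$. This section is
devoted to the following result, in which the $D_i$ need not be distinct.

\begin{theorem}\label{thm:product}
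Let $D=D_1\cdots D_n$, where the $D_i=(a_i,b_i,b_i^2z^2+\Delta_i)$ are
nondegenerate data of degree $1$ over $K$ and each $a_i$ is a square in $K$.
Then $X(D)$ is geometrically integral, and there is a dominant rational map
$$E(D_1)\times\dots\times E(D_n)\dashrightarrow X(D)$$
over $K$ that pulls $\Omega_D$ back to
$\pm C_n\,\omega_1\wedge\dots\wedge\omega_n$, where $C_n\in\Q^\times$ depends
only on $n$.
\end{theorem}

\subsection{Dimensions}
Let $M(D)$ be the affine space of pairs $(A_0,B)$ if $n$ is odd, and the
hypersurface $A(0)^2-B(0)^2=R(0)$ in that space if $n$ is even. In both cases
$\dim M(D)=n-1$. If $D$ is nondegenerate, then $M(D)$ is geometrically
irreducible and lies in no affine hyperplane.

\begin{lemma}\label{lem:dim}
For every datum $D$ of degree $n$ over a field, degenerate or not, $Z(D)$ is
finite over $M(D)$ and has pure dimension $n-1$. Hence $X(D)$ has pure
dimension $n$.
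\end{lemma}

\begin{proof}
The map $U\otimes V\mapsto UV$ is finite on $\Sigma_n$, because it is
homogeneous and only $0$ maps to $0$. So $Z(D)$ is finite over the space of
pairs $(A_0,B)$. If $n$ is even then $U$ and $V$ are odd, so the image lies in
$M(D)$. Finally, $Z(D)$ is cut out by $n$ equations in a variety of dimension
$2m+2r-1=2n-1$.
\end{proof}

It is convenient to separate $U$ from $V$. Let $F(D)$ be the scheme defined by
(\ref{eq:z}) in the affine space of dimension $2n$ with coordinates
$(A_0,B,U,V)$, and let $\Omega^F_D$ be its residue form. Where $UV\ne0$, the
map $F(D)\to Z(D)$ is a torsor under the action $T$, and
$\Omega^F_D=\pm\Omega^Z_D\wedge\dlog U_0$ for any nonvanishing coefficient
$U_0$ of $U$.

\begin{lemma}\label{lem:dim-f}
If $D$ is nondegenerate, then $F(D)$ is a complete intersection of dimension
$n$, and the open set $UV\ne0$ is dense in it.
\end{lemma}

\begin{proof}
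Every component has dimension at least $n$, so by Lemma~\ref{lem:dim} it is
enough to show that the locus $UV=0$ has smaller dimension. For $n=1$ it is
empty. In general, put $\xi^2=1-z^2$. On this locus $(A+\xi B)(A-\xi B)=R$.
Over an algebraically closed field, $A+\xi B$ is a Laurent polynomial of
bounded degree in $z+\sqrt{-1}\,\xi$ that divides $R\neq0$. There are finitely
many of these up to scalars, and the equation determines the scalar up to
sign. So there are finitely many pairs $(A,B)$, and the locus has dimension at
most $r$, which is less than $n$ for $n\ge2$.
\end{proof}

\subsection{Factoring matrices}
We work in the ring $K[c,s]/(c^2+s^2-2)$, with
$$z=cs,\qquad \xi=c^2-1=1-s^2,\qquad\text{so that}\qquad\xi^2=1-z^2.$$
A bar denotes the involution that exchanges $c$ and $s$; it fixes $z$ and
negates $\xi$. For $n\ge0$, let $\cH_n$ be the vector space of matrices
$$H=\begin{pmatrix}P&U\\V&-\bar P\end{pmatrix},\qquad P=A+\xi B,\quad
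A\in\cP_n,\quad B\in\cP_{n-2},\quad U,V\in\cP_{n-1}.$$
It has dimension $2n+1$, and $-\det H$ is the left side of (\ref{eq:z}). We
call the coefficient of $z^n$ in $A$ the {\em leading coefficient} of $H$.
Thus $F(a,b,R)$ consists of the $H\in\cH_n$ with leading coefficient $b$ and
determinant $-R$. For the datum $(1,1,1)$ of degree $0$, this is the single
point $H_0=\mathrm{diag}(1,-1)$.

For scalars $\alpha,\beta,\gamma,\delta$, put
\begin{equation}\label{eq:l}
L=\begin{pmatrix}\alpha c&\beta s\\ \gamma s&\delta c\end{pmatrix},\qquad
L^*=\adj\bar L=\begin{pmatrix}\delta s&-\beta c\\-\gamma c&\alpha s\end{pmatrix}.
\end{equation}
With $b=\alpha\delta+\beta\gamma$ and $e=\alpha\delta-\beta\gamma$, we have
$\det L=e+b\xi$ and $\det L\det L^*=b^2z^2+e^2-b^2$. Multiplying out shows
that $LHL^*$ has the same shape as $H$, with $A,B,U,V$ replaced by
\begin{equation}\label{eq:recursion}
\begin{aligned}
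A^+&=bzA+\beta\delta V-\alpha\gamma U,\\
B^+&=ezB-\beta\delta V-\alpha\gamma U,\\
U^+&=-2\alpha\beta\,(A+(1-z^2)B)+z(\alpha^2U-\beta^2V),\\
V^+&=2\gamma\delta\,(A-(1-z^2)B)+z(\delta^2V-\gamma^2U).
\end{aligned}
\end{equation}
So $H\mapsto LHL^*$ takes $\cH_n$ to $\cH_{n+1}$ and multiplies the leading
coefficient by $b$.

Now let $D=(a,b,b^2z^2+\Delta)\cdot D'$ be a nondegenerate datum of degree
$n\ge1$, where $D'=(1,1,1)$ if $n=1$, and let $e^2=a^3$. Let $L$ be the matrix
(\ref{eq:l}) with
$$\alpha=(b+e)/2,\qquad\beta=(b-e)/2,\qquad\gamma=\delta=1.$$
We obtain a morphism
$$\Phi:\Gm\times F(D')\to F(D),\qquad \Phi(u,H')=T_u(LH'L^*).$$

\begin{proposition}\label{prop:factor}
The scheme $F(D)$ is geometrically integral, and $\Phi$ is birational.
\end{proposition}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $o=(c_1,s_1)$ be a point
at which $\xi$ takes the value $\xi_1=-e/b$, and let $z_1=c_1s_1$. Then
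$z_1^2=-\Delta/b^2$, so $\xi_1,z_1,c_1,s_1$ are all nonzero. The matrix $L(o)$
has rank $1$, and its first row is $w_0=\alpha c_1/s_1\ne0$ times its second.

We claim that $H\in\cH_n$ has the form $LH'L^*$ with $H'\in\cH_{n-1}$ if and
only if the first row of $H(o)$ is $w_0$ times its second row. The condition is
clearly necessary. If it holds, then $(\adj L)H\bar L$ vanishes at $o$. This
matrix is in $\cH_{n+1}$, because $\adj L$ is again of the form (\ref{eq:l})
and $(\adj L)^*=\bar L$. Since $\xi_1\ne0$, its four polynomials $A,B,U,V$
vanish at $z_1$, and by parity also at $-z_1$. Hence
\begin{equation}\label{eq:inverse}
H'=\frac{(\adj L)H\bar L}{b^2z^2+\Delta}
\end{equation}
lies in $\cH_{n-1}$, and it is the unique solution of $LH'L^*=H$.

Let $Y$ be the smooth variety of those $H\in\cH_n$ that have the leading
coefficient prescribed by $D$ and satisfy $\det H(o)=0$ and
$U(z_1)V(z_1)\ne0$. On $Y$ the ratio $w=P(o)/V(z_1)$ of the rows of $H(o)$ is
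a unit, and $T_u$ multiplies it by $u$. So the map
$(u,H')\mapsto T_u(LH'L^*)$ is an isomorphism over $Y$: its inverse is given
by putting $u=w/w_0$ and applying (\ref{eq:inverse}) to $T_u^{-1}H$. Since
$\det H=(b^2z^2+\Delta)\det H'$, it follows that $\Phi$ is an isomorphism of
schemes over the open subscheme $F^\circ=F(D)\cap Y$ of $F(D)$.

The complement of $F^\circ$ in $F(D)$ is the set where
$A(z_1)\pm\xi_1B(z_1)=0$ for one choice of sign. For $n=1$ it is empty. For
$n\ge2$ it lies over two affine hyperplanes in the space of pairs $(A_0,B)$.
By Lemmas \ref{lem:dim} and \ref{lem:dim-f}, every component of $F(D)$
dominates $M(D)$, so $F^\circ$ is dense. By induction $F(D')$ is integral.
Thus $F(D)$ is irreducible and generically reduced, and being a complete
intersection it is reduced.
\end{proof}

\begin{proposition}\label{prop:jacobian}
We have $\Phi^*\Omega^F_D=\pm\kappa_n\dlog u\wedge\Omega^F_{D'}$, where
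$\kappa_n\in\Q^\times$ depends only on $n$.
\end{proposition}

\begin{proof}
We first prove this with $\kappa_n$ allowed to depend on $(e,b)$, but not on
$D'$. Keep the notation of the last proof, and let $dH$ and $dH'$ be the
coordinate volume forms on the affine spaces of matrices with the prescribed
leading coefficients. Put
$$l_0=-\det H(o),\qquad l_1=P(o)-wV(z_1),\qquad l_2=U(z_1)+w\bar P(o),$$
regarding $w=w_0u$ as an independent variable. Then
$l_0=\bar P(o)l_1+V(z_1)l_2$ and $\partial l_1/\partial w=-V(z_1)$, so on $Y$
we have
$$\frac{dH}{dl_0}=\pm\,dw\wedge\frac{dH}{dl_1\wedge dl_2}.$$
For fixed $w$, the functions $l_1,l_2$ are linear in $H$, and $H$ is linear in
$H'$. So the last factor is $dH'$ times a determinant. This determinant is
computed on the spaces of matrices with leading coefficient $0$, and hence does
not depend on $H'$ or $D'$. Since $dH/dl_0$ is invariant under $T$, it equals
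$\dlog u\wedge dH'$ times a function of $(e,b)$.

The kernel of evaluation at $z_1$ on $\cP_{2n-2}$ is
$(b^2z^2+\Delta)\cP_{2n-4}$. So on $Y$ the remaining $n-1$ equations of $F(D)$
are obtained from those of $F(D')$ by a linear substitution depending only on
$(e,b)$. This proves the formula with a factor $\kappa_n(e,b)$. The
determinants involved show that $\kappa_n$ is regular and nowhere zero on
$eb(e^2-b^2)\ne0$, and it is defined over $\Q$ because $\Phi$ is. For $n=1$,
the scheme $F(D)$ is the curve $UV=\Delta$ with the form $\dlog U$, and so
$\kappa_1=\pm1$.

Now take $K=\C$ and $D=D_1\cdots D_n$. Applying the formula $n$ times gives
birational coordinates $u_1,\dots,u_n$ on $F(D)$ in which
\begin{equation}\label{eq:dlog}
\Omega^F_D=\pm\prod_{i=1}^n\kappa_i(e_i,b_i)\cdot
\dlog u_1\wedge\dots\wedge\dlog u_n.
\end{equation}
Exchanging $D_1$ and $D_n$ does not alter $F(D)$ or $\Omega^F_D$, and it gives
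a second set of coordinates $u_i'$. Thus $\bigwedge\dlog u_i$ is a constant
multiple of $\bigwedge\dlog u_i'$. The constant is an iterated residue of an
exterior product of logarithmic differentials, so it is an integer. The same
is true of its inverse, so it is $\pm1$. As $\kappa_1=\pm1$, we conclude that
$\kappa_n(e_n,b_n)=\pm\kappa_n(e_1,b_1)$ for all choices of the two pairs.
Hence $\kappa_n$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}
The ring of $Z(D)$ is the ring of $T$-invariant functions on $F(D)$, so $Z(D)$
is geometrically integral. So is $X(D)$, because a monic cubic in $x$ is not a
square.

Choose $e_i\in K$ with $e_i^2=a_i^3$, and let $L_i$ be the corresponding
matrices, with entries $\alpha_i,\beta_i$. The coordinates in (\ref{eq:dlog})
are given by $H_i=T_{u_i}(L_iH_{i-1}L_i^*)$. Since $T$ acts only on $u_n$, the
function field of $Z(D)$ is $K(u_1,\dots,u_{n-1})$, and
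$$\Omega^Z_D=\pm\kappa_1\cdots\kappa_n\,
\dlog u_1\wedge\dots\wedge\dlog u_{n-1}.$$
Let $A_i,U_i,V_i$ be the polynomials belonging to $H_i$, for $i\ge1$, and put
$$a^{(i)}=a_1\cdots a_i,\qquad b^{(i)}=A_i(1),\qquad
\Delta^{(i)}=(a^{(i)})^3-(b^{(i)})^2.$$
Setting $z=1$ in (\ref{eq:z}) gives $U_i(1)V_i(1)=\Delta^{(i)}$. For $i\ge2$
let $v_i=2\beta_iV_{i-1}(1)$. As $4\alpha_i\beta_i=-\Delta_i$, the first line
of (\ref{eq:recursion}) becomes
\begin{equation}\label{eq:chain}
2b^{(i)}=2b^{(i-1)}b_i+v_i+\frac{\Delta^{(i-1)}\Delta_i}{v_i},
\qquad b^{(1)}=b_1.
\end{equation}
Here we use induction to see that $\Delta^{(i-1)}\neq0$. Indeed, granting
this, $v_i$ is $u_{i-1}^{-1}$ times a nonzero function of $u_1,\dots,u_{i-2}$,
so $b^{(i)}$ is nonconstant and $\Delta^{(i)}\ne0$. It also follows that
$v_2,\dots,v_n$ are birational coordinates on $Z(D)$, and that $\Omega^Z_D$ is
$\pm\kappa_1\cdots\kappa_n$ times $\dlog v_2\wedge\dots\wedge\dlog v_n$.

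Let $X_i$ be a model over $K$ of the curve $E(a^{(i)},b^{(i)})$ over
$K(v_2,\dots,v_i)$, with the form
$(dx/y)\wedge\dlog v_2\wedge\dots\wedge\dlog v_i$. Then $X_1=E(D_1)$, and
$X_n$ is birational to $X(D)$. In view of (\ref{eq:chain}),
Lemma~\ref{lem:inose} over the field $K(v_2,\dots,v_{i-1})$ gives a dominant
map $X_{i-1}\times E(D_i)\dashrightarrow X_i$ that matches the forms up to the
factor $\pm C$. The theorem follows by composing these maps. \qed

\section{Construction of the Calabi-Yau varieties}\label{sec:cy}
\subsection{Volumes}
For a nondegenerate complex datum $D=D_1\cdots D_n$, let $\psi(D)$ be the
product of the volumes of the forms $\omega_i$ on the $E(D_i)$. This does not
depend on the factorization, since the volume of $\omega_i$ depends only on the
polynomial $R_i$ of $D_i$ and is multiplied by $|\mu|^{-1/6}$ when $R_i$ is
multiplied by $\mu$. Theorem~\ref{thm:product} implies that
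\begin{equation}\label{eq:volume}
\int_{X(D)}|\Omega_D\wedge\bar\Omega_D|\le C_n^2\,\psi(D).
\end{equation}

Let $\|R\|$ be the largest absolute value of a coefficient of $R$. Then
\begin{equation}\label{eq:psi}
\|R\|^{-1/6}\ll\psi(D)\ll
\|R\|^{-1/6}\left(1+\log\frac{\|R\|}{|R(0)|}\right)^n,
\end{equation}
with constants depending only on $n$. To see this for $n=1$, write
$(a,b)=(\mu^4E_4(\tau),\mu^6E_6(\tau))$, where $E_4,E_6$ are the normalized
Eisenstein series and $\tau$ is in the standard fundamental domain. The volume
is proportional to $|\mu|^{-2}\operatorname{Im}\tau$, while
$\|R\|\asymp|\mu|^{12}$ and $\|R\|/|R(0)|\asymp e^{2\pi\operatorname{Im}\tau}$.
The general case follows from $\|R\|\asymp\prod\|R_i\|$.

\begin{definition}\label{def:minimal}
A nondegenerate datum $D=(a,b,R)$ over $\Q(t)$ is {\em minimal} if
$R\in\Q[t,z]$ and $R$ is not divisible by the twelfth power of a nonconstant
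polynomial in $t$. Its {\em genus} is $d=\lceil(\deg_tR)/12\rceil-1$.
\end{definition}

Every nondegenerate datum over $\Q(t)$ can be rescaled to a minimal one. For a
minimal datum, $a$ and $b$ are polynomials of degree at most $4(d+1)$ and
$6(d+1)$.

\begin{lemma}\label{lem:l2}
Let $D$ be minimal of genus $d$, and let $\phi\in\C(t)$ be nonzero. Then
$\int_\C|\phi(t)|^2\psi(D(t))\,|dt\wedge d\bar t|$ is finite if and only if
$\phi$ is a polynomial of degree less than $d$.
\end{lemma}

\begin{proof}
Near $t_0\in\C$ we have $\|R\|\asymp|t-t_0|^v$ with $0\le v\le11$. By
(\ref{eq:psi}), the integral converges there exactly when $\phi$ has no pole at
$t_0$. It converges at infinity exactly when $2\deg\phi-(\deg_tR)/6<-2$, which
is to say $\deg\phi<d$.
\end{proof}

\subsection{The variety attached to a minimal datum}
Let $D$ be minimal of degree $n\ge1$ and genus $d\ge1$. Regard $a,b,R$ as
binary forms in $t$ of degrees $4(d+1)$, $6(d+1)$, $12(d+1)$, and let
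$h=h_0t^d+\dots+h_d$ be the generic binary form of degree $d$. Define
$$D_h=(\Res(h,a),\Res(h,b),\Res(h,R)).$$
For $h=\prod_j(t-t_j)$ we have $D_h=D(t_1)\cdots D(t_d)$. Hence $D_h$ is a
datum of degree $nd$ over $\Q[h_0,\dots,h_d]$, nondegenerate for general $h$.

\begin{definition}\label{def:j}
Let $\cA$ be the coordinate ring of the scheme $X(D_h)$ over
$\Q[h_0,\dots,h_d]$. Grade it by giving the $h_i$ degree $1$, and by giving
$x$, $y$, the coefficients of $A_0$ and $B$, and the coordinates of
$U\otimes V$ the degrees $2(d+1)$, $3(d+1)$, $6(d+1)$, and $12(d+1)$
respectively. Let $J(D)=\Proj\cA$.
\end{definition}

\begin{theorem}\label{thm:cy}
The scheme $J=J(D)$ is a Calabi-Yau variety over $\Q$ of dimension $d(n+1)$.
On the chart $h_0=1$, its volume form is
$\omega_J=dh_1\wedge\dots\wedge dh_d\wedge\Omega_{D_h}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dim}, all fibres of $\Spec\cA$ over $\Spec\Q[h]$ have
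dimension $nd$. So the $nd+1$ equations (\ref{eq:z}), (\ref{eq:x}) form a
regular sequence in the Gorenstein ring $\Q[\Sigma_{nd}][h,x,y,A_0,B]$. Thus
$\cA$ is Gorenstein of dimension $d+1+nd$, and it is flat over $\Q[h]$. The
generic fibre is geometrically integral by Theorem~\ref{thm:product}, so
$\cA\otimes\bar\Q$ is a domain.

Let $m=\lfloor nd/2\rfloor$ and $r=\lceil nd/2\rceil$. The form
$dh\wedge dx\wedge dy\wedge dA_0\wedge dB\wedge\sigma$ has degree
$$(d+1)(1+2+3+12m+12r)=(d+1)(6+12nd),$$
and this is also the sum of the degrees of the equations. So the graded
canonical module of $\cA$ is free on a generator of degree $0$. By the standard
properties of graded Cohen-Macaulay rings \cite{gw}, the scheme $J$ is
Cohen-Macaulay, its dualizing sheaf $K_J$ is trivial, and
$H^i(J,\O_J)=H^{i+1}_{\cA_+}(\cA)_0=0$ for $0<i<\dim J$. The generator of
$K_J$ is the contraction of the residue form with the Euler vector field,
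which on the chart $h_0=1$ is $\omega_J$ up to a constant.

It remains to control the singularities. If $h=\prod_j(t-t_j)$, then
\begin{equation}\label{eq:vandermonde}
dh_1\wedge\dots\wedge dh_d=\pm\det(t_j^{i-1})_{i,j}\,dt_1\wedge\dots\wedge dt_d.
\end{equation}
By (\ref{eq:volume}) and Fubini's theorem, the volume of $\omega_J$ is at most
a constant times
$$\int_{\C^d}|\det(t_j^{i-1})|^2\prod_{j=1}^d\psi(D(t_j))\,|dt_j\wedge d\bar t_j|.$$
This is finite by Lemma~\ref{lem:l2}, since the determinant has degree $d-1$
in each variable. So if $\pi:\tilde J\to J$ is a resolution, then
$\pi^*\omega_J$ is regular, and the trace map $\pi_*K_{\tilde J}\to K_J$ is
surjective. This map factors through the dualizing sheaf of the normalization,
whose image is the conductor ideal times $K_J$. Hence $J$ is normal, and the
regularity of $\pi^*\omega_J$ says that its singularities are canonical.
\end{proof}

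\subsection{The correspondence}
For forms $\eta_1,\dots,\eta_d$ of top degree on a variety $W$, put
$$\det(\eta_1,\dots,\eta_d)=\sum_{\varsigma\in S_d}\sgn(\varsigma)\,
\mathrm{pr}_1^*\eta_{\varsigma(1)}\wedge\dots\wedge
\mathrm{pr}_d^*\eta_{\varsigma(d)}.$$
This form on $W^d$ is multilinear and alternating in the $\eta_i$.

\begin{proposition}\label{prop:corr}
Let $D$ be as in Theorem~\ref{thm:cy}. Let $K$ be a finite extension of
$\Q(t)$ over which $D$ is a product $D_1\cdots D_n$ of data of degree $1$. Let
$W$ be a smooth projective model over $\Q$ of $E(D_1)\times_K\dots\times_KE(D_n)$,
and let $\eta=dt\wedge\omega_1\wedge\dots\wedge\omega_n$. Then there are a
smooth projective variety $W'$ and surjective, generically finite morphisms
$\pi_1:W'\to\tilde J$ and $\pi_2:W'\to W^d$, all over $\Q$, such that
$$\pi_1^*\omega_J=\pm C_{nd}\,\pi_2^*\det(\eta,t\eta,\dots,t^{d-1}\eta).$$
Here we assume that $\Q$ is algebraically closed in $K$.
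\end{proposition}

\begin{proof}
Let $K_d$ be the fraction field of the $d$th tensor power of $K$ over $\Q$, and
let $t_1,\dots,t_d\in K_d$ be the copies of $t$. Over $K_d$, the datum $D_h$
for $h=\prod(t-t_j)$ is a product of $nd$ data of degree $1$, and $W^d$ is a
model of the product of their elliptic curves. Adjoin to $K_d$ the square roots
needed for Theorem~\ref{thm:product}. Let $W'$ be a model of the same product
over the larger field, chosen so that the maps to $\tilde J$ and $W^d$ are
morphisms. The formula follows from Theorem~\ref{thm:product} and
(\ref{eq:vandermonde}).
\end{proof}

\begin{corollary}\label{cor:surfaces}
Let $W$ be a smooth projective model of the fibre product of $n$ elliptic
surfaces with section over $\P^1_\Q$, none of which has constant
$j$-invariant $0$ or $1728$. Suppose that $d=p_g(W)\ge1$. Then there are a
Calabi-Yau variety over $\Q$ of dimension $d\dim W$ and a correspondence over
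$\Q$ that takes its volume form to the determinant on $W^d$ of a basis of
$H^0(W,K_W)$.
\end{corollary}

\begin{proof}
Rescale one of the Weierstrass equations so that the product $D$ of the $n$
data is minimal. Every holomorphic form of top degree on $W$ is $\phi(t)\eta$
for a rational function $\phi$. By Lemma~\ref{lem:l2}, the genus of $D$ is $d$
and the $t^i\eta$ with $0\le i<d$ are a basis. Now apply
Theorem~\ref{thm:cy} and Proposition~\ref{prop:corr}.
\end{proof}

\section{Cusp forms on curves of genus $0$}\label{sec:modular}
We now prove Theorem~\ref{thm:main}, and we keep its notation. Put $n=k-2$,
$\nu=d(k-1)$, and $S=S_k(N,\epsilon)$. We write the elements of $G$ as $w_Q$,
where $Q$ is an exact divisor of $N$, and we let $\Gamma$ be the group that
they generate together with $\Gamma_0(N)$.

\subsection{The datum of a space of cusp forms}
The curve $X_0(N)/G$ has a rational cusp, so its function field is $\Q(t)$.
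This field consists of the modular functions for $\Gamma$ with rational
$q$-expansion. Let $\theta=q\,dt/dq$, a meromorphic modular form of weight $2$
for $\Gamma$. The $w_Q$ are defined over $\Q$ and $k$ is even, so we may choose
$0\ne f_0\in S$ with rational $q$-expansion. Let $g=f_0/\theta$, which has
weight $n$ and character $\epsilon$.

Let $\mathbf E(\tau)$ be the datum of degree $1$ with
$(a,b)=(E_4(\tau),E_6(\tau))$. We define $D$ to be the rescaling by $1/g$ of
\begin{equation}\label{eq:modular-datum}
\prod_{w_Q\in G}\mathbf E(Q\tau)^{n/\#G}.
\end{equation}
If $F$ has level $1$ and weight $w$, then $F|w_Q=Q^{w/2}F(Q\tau)$. So the three
entries of (\ref{eq:modular-datum}) have coefficients that are modular forms
for $\Gamma$ of weights $4n$, $6n$, $12n$. Only even powers of $g$ occur in
the rescaling. Therefore $D$ is a nondegenerate datum of degree $n$ over
$\Q(t)$. After multiplying $f_0$ by an element of $\Q(t)^\times$ we may assume
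that $D$ is minimal; for the moment $f_0$ is then only known to be meromorphic.

\begin{lemma}\label{lem:basis}
The genus of $D$ is $d$, and $f_0,tf_0,\dots,t^{d-1}f_0$ is a basis of $S$.
\end{lemma}

\begin{proof}
The volume attached to $\mathbf E(Q\tau)$ is proportional to
$\operatorname{Im}\tau$, so $\psi(D)$ is proportional to
$|g|^2(\operatorname{Im}\tau)^n$. Hence the integral in Lemma~\ref{lem:l2} is
proportional to
$$\int_{\Gamma\backslash\mathfrak H}|\phi(t)f_0|^2
(\operatorname{Im}\tau)^{k-2}\,|d\tau\wedge d\bar\tau|,$$
which is the Petersson integral of $\phi(t)f_0$. Every meromorphic modular form
of weight $k$ and character $\epsilon$ is $\phi(t)f_0$ for some $\phi\in\C(t)$,
and it is a holomorphic cusp form if and only if this integral is finite.
\end{proof}

We take $J=J(D)$. By Theorem~\ref{thm:cy} it is a Calabi-Yau variety of
dimension $\nu$. The involution $y\mapsto-y$ negates $\omega_J$, which proves
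part (3) of Theorem~\ref{thm:main}.

\subsection{Proof of modularity}
Let $W$ be the Kuga-Sato variety of dimension $k-1$ over $X_1(5N)$. We use the
following facts, due to Deligne \cite{deligne} and Scholl \cite{scholl}; see
\cite{bdp} for level $\Gamma_1$. The variety $W$ is smooth and projective over
$\Q$. A form $f\in S$ gives a holomorphic form $\omega_f$ on $W$, equal on the
Tate curve to $f(q)\dlog q\wedge\dlog u_1\wedge\dots\wedge\dlog u_n$, and
$\omega_f$ is defined over $\Q$ if $f$ has rational coefficients. For each
eigenform $f_i$ there is a $\bar\Q$-linear combination $\Pi_i$ of
correspondences over $\Q$ that projects $H^*(W)$ onto the part of the parabolic
cohomology in $H^{k-1}(W)$ on which $T_p=a_p(f_i)$ for all $p\nmid5N$. The
$\ell$-adic realization of this part is a sum of copies of $\rho_{f_i}$.

Let $K$ be the function field of $X_1(5N)$ and $\mathcal E$ the universal
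curve over $K$. Choose an invariant differential $\omega$ on $\mathcal E$. For
$w_Q\in G$, let $\mathcal E_Q$ be the quotient of $\mathcal E$ by its marked
cyclic subgroup of order $Q$, with the differential that pulls back to
$Q\omega$. Evaluating the modular forms in $\mathbf E(Q\tau)$ at
$(\mathcal E,\omega)$ gives a datum of degree $1$ over $K$. Its elliptic curve
is $\mathcal E_Q$, and $dx/y$ is a rational multiple of the chosen
differential. We absorb the rescaling by $1/g$ into the first factor of
(\ref{eq:modular-datum}), which multiplies its differential by
$g(\mathcal E,\omega)$.

Thus $D$ factors over $K$ into $n$ data of degree $1$ whose curves are
$K$-isogenous to $\mathcal E$. Under the product of the isogenies, the form
$\eta$ of Proposition~\ref{prop:corr} pulls back to a nonzero rational multiple
of
$$g(\mathcal E,\omega)\,dt\wedge\mathrm{pr}_1^*\omega\wedge\dots\wedge
\mathrm{pr}_n^*\omega=\omega_{f_0};$$
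the equality holds because $dt=\theta\dlog q$. We now pull back the variety
$W'$ of that proposition by these isogenies, resolve a dominant component, and
use Lemma~\ref{lem:basis}. This gives surjective, generically finite morphisms
$\pi_1:W'\to\tilde J$ and $\pi_2:W'\to W^d$ over $\Q$ such that
\begin{equation}\label{eq:corr}
\pi_1^*\omega_J=C'\,\pi_2^*\omega_S,\qquad
\omega_S=\det(\omega_{f_0},\omega_{tf_0},\dots,\omega_{t^{d-1}f_0}),\qquad
C'\in\Q^\times.
\end{equation}

Consider the correspondence
$$\Psi=(\Pi_1\otimes\dots\otimes\Pi_d)\circ\pi_{2*}\pi_1^*:\
H^\nu(\tilde J)\to H^{k-1}(W)^{\otimes d}.$$
By (\ref{eq:corr}), the form $\pi_{2*}\pi_1^*\omega_J$ is a nonzero multiple
of $\det(\omega_{f_1},\dots,\omega_{f_d})$. The $d!$ terms of this determinant
are linearly independent. The projector fixes or kills each of them, and it
fixes the term belonging to the identity permutation. Hence
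$\Psi(\omega_J)\ne0$.

The Hodge-Tate decomposition is compatible with correspondences
\cite{faltings}. So the image of $\Psi$ in $\ell$-adic cohomology has $\nu$ as
a Hodge-Tate weight, and so does one of its irreducible constituents. The image
is both a quotient of $H^\nu(\tilde J_{\bar\Q},\bar\Q_\ell)$ and a
subrepresentation of a sum of copies of
$\rho_{f_1}\otimes\dots\otimes\rho_{f_d}$. Each $\rho_{f_i}$ has weights $0$
and $k-1$, so the weight $\nu$ occurs once in the tensor product. The
constituent we have found is therefore the principal constituent of both. This
proves part (1).

Suppose now that $N=1$. If $\rho_{f_i}\cong\rho_{f_j}\otimes\chi$, then
$\chi^2=1$ by comparison of determinants. Moreover $\chi$ is unramified
outside $\ell$ and crystalline at $\ell$, so it is unramified everywhere and
hence trivial. Thus no $f_i$ has complex multiplication and no two are twists
of each other. By \cite{ribet}, the Zariski closure of the image of each
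$\rho_{f_i}$ contains $SL_2$. By Goursat's lemma, the Zariski closure of the
image of their direct sum contains $SL_2^d$. So the tensor product is
irreducible, as asserted at the end of Theorem~\ref{thm:main}.

\subsection{Counting points}\label{subsec:count}
For all but finitely many $p$, the reduction of $J$ is normal, has the same
coherent cohomology as $J$, and has $\omega_J$ as a volume form. We may also
assume that the forms $t^if_0$ for $0\le i<d$ are a basis for the $p$-integral
forms in $S$, that $\pi_1$ and $\pi_2$ reduce to separable maps, and that $C'$
is a unit at $p$.

Fulton's trace formula \cite{fulton} states that $\#J(\F_p)$ is congruent mod
$p$ to the alternating sum of the traces of Frobenius on the $H^i(J,\O_J)$.
Frobenius on $H^\nu(J,\O_J)$ is dual to the Cartier operator $\mathcal C$ on
forms of top degree. Thus
$$\#J(\F_p)\equiv1+(-1)^\nu\lambda_p\bmod p,\qquad\text{where}\quad
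\mathcal C\omega_J=\lambda_p\omega_J.$$
On the forms $\omega_f$, the Cartier operator acts by
$\sum a_mq^m\mapsto\sum a_{pm}q^m$, which agrees with $T_p$ mod $p$. It is
compatible with products, so $\mathcal C\omega_S=\det(T_p\mid S)\,\omega_S$.
It also commutes with separable pullback, and so (\ref{eq:corr}) gives
$\lambda_p=\det(T_p\mid S)=\prod_ia_p(f_i)$ in $\F_p$. Since
$\nu\equiv d\bmod2$, this proves part (2) and completes the proof of
Theorem~\ref{thm:main}. \qed

\subsection{Level $1$}
\begin{example}\label{ex:level-one}
Write $k=12d+4i+6j$ with $i\in\{0,1,2\}$ and $j\in\{0,1\}$, so that
$d=\dim S_k(SL_2(\mathbb Z))$. Take $t=E_4^3/(E_4^3-E_6^2)$, for which
$\theta=-tE_6/E_4$, and $f_0=-(E_4^3-E_6^2)^dE_4^iE_6^j$. The resulting datum
is
\begin{align*}
a&=t^{4d+2j+2}(t-1)^{2-2j},\qquad b=t^{4-2i}(t-1)^{6d+2i+2},\\
R&=t^{8-4i}(t-1)^{6-6j}\bigl((t-1)z^2+1\bigr)^{k-2},
\end{align*}
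which is visibly minimal of genus $d$. The Calabi-Yau variety for weight $k$ is
therefore defined, in the variables and grading of Definition~\ref{def:j}, by
$$y^2=x^3-27\Res(h,a)\,x+54A(1),\qquad A^2+(z^2-1)B^2+UV=\Res(h,R),$$
where $A=\Res(h,b)z^{d(k-2)}+A_0$. For $k=24$ these are $45$ equations in a
weighted cone over $\P^{21}\times\P^{21}$. They define a Calabi-Yau variety of
dimension $46$ that realizes the Rankin-Selberg product of the two conjugate
eigenforms of that weight.
\end{example}

\begin{remark}
The hypothesis of genus $0$ enters through (\ref{eq:vandermonde}): the
determinant of the cusp forms is then a Vandermonde determinant, whose zeros
are exactly the ramification of $(\P^1)^d\to\P^d$. On a curve of positive genus
it also vanishes on the inverse image of a theta divisor, and we do not know
how to remove this zero.
\end{remark}

\end{document}
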